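\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assump}[theorem]{Assumptions}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\Rig}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\Hh}{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The intrinsic viscosity of rigid planar ring polymers\\ through M\"obius invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute exactly, without preaveraging, the first-order increase in the viscosity of a two-dimensional fluid caused by rigid, freely suspended random fractals. In every M\"obius invariant ensemble with a covariant mass of dimension $d$, the mean viscosity coefficient equals the mean electric polarizability, and both equal $2\pi d$ times the mean square radius of gyration. This covers Brownian loops and SLE$_\kappa$ loops for $0<\kappa<8$. For ideal and self-avoiding rings, the factor $2$ in Einstein's law for discs becomes $10/3$. We also determine exactly which individual shapes satisfy the equality between viscosity and polarizability conjectured by Douglas and Garboczi, and show that in general it is an inequality.
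\end{abstract}

\section{Introduction}

Rigid particles make a fluid more viscous, and at low concentration the increase is determined by the flow around a single particle \cite{Einstein,Batchelor} (for a rigorous derivation with smooth particles, see \cite{DuG}). The coefficient is known in closed form for ellipsoids \cite{Jeffery} and a few other shapes. Polymers, whose size is routinely measured in this way, are random fractals. For them one wants the universal ratio between the mean coefficient and a power of the radius of gyration, known as the Flory--Fox constant. The classical calculations \cite{KR,Zimm56} replace the hydrodynamic interaction by its average over conformations. Without this ``preaveraging'', even the problem in which each conformation is a rigid body has been approached only through simulations and bounds \cite{Zimm80,WT}. We know of no fractal ensemble for which it has been solved exactly.

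Douglas and Garboczi \cite{DG} proposed to replace the flow problem by an electrostatic one. They argued that the viscosity coefficient is nearly proportional to the polarizability of a conductor of the same shape, and this approximation underlies a standard numerical method \cite{MDG}. In the plane the two quantities agree for all ellipses, and they conjectured that the agreement is exact in general. Small deviations can be extracted from classical solutions for special inclusions \cite{Musk,Jasiuk}. These do not say when the equality holds, nor what becomes of it for polymers.

Conformal invariance has given exact amplitudes for the geometry of planar rings. Cardy \cite{Cardy88,Cardy94} predicted that the ratio of mean area to mean square radius of gyration of a self-avoiding ring is $4\pi/5$. Garban and Trujillo Ferreras \cite{GT} proved that the filled Brownian loop has mean area $\pi/5$. The mean square radius also appears as the coefficient of the conformal anomaly of a loop measure \cite{PPS}. Such methods do not seem suited to viscosity, because the Stokes equations are not conformally invariant.

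This paper shows that M\"obius invariance, which the Stokes equations do have, is enough. We attach to each particle a ``hydrodynamic centre'', built from the Green function of a clamped plate, whose response to a special conformal transformation is exactly the viscosity coefficient. A Ward identity then shows that all centres have the same mean response. For the electrostatic centre the response is the polarizability, and for the centre of mass it is the square radius of gyration. The equality of Douglas and Garboczi, although false for most shapes, thus holds on average for freely rotating particles. Ward identities were derived directly from the invariance of a measure on random sets in \cite{FW,DRC}. As in \cite{DRC}, we differentiate along conformal maps with a pole and remove the uncontrolled terms by an angular integration.

Section~\ref{sres} states the results. Section~\ref{smot} explains the cancellation behind them for nearly circular particles. The main theorem is proved in Section~\ref{sgen} and applied to ring polymers in Section~\ref{sring}. Section~\ref{sshape} treats particles of fixed shape, and Section~\ref{sconc} lists the questions left open. Two appendices contain estimates for the Green function and for SLE loops.

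\section{Assumptions and main results}\label{sres}

We write $\p,\pb$ for the Wirtinger derivatives. Integrals with no measure indicated are taken with respect to area. A \emph{particle} is a compact connected set $K\subset\C$ with more than one point. Let $\Omega$ be the unbounded component of its complement, and let $\hat K=\C\setminus\Omega$. Fluid enclosed by a rigid ring moves with it, so only $\hat K$ matters for the flow. Let
\begin{equation}\label{omega}
 \omega(\zeta)=c\,\zeta+b_0+\sum_{n\ge1}b_n\zeta^{-n},\qquad c>0,
\end{equation}
map $\{|\zeta|>1\}$ conformally onto $\Omega$. Then $c$ is the logarithmic capacity, $c\le\diam K\le4c$, and $\hat K\subset\{|z-b_0|\le2c\}$ \cite{Pom}. The polarizability, averaged over orientations, is \cite{DG}
\[
 \alpha(K)=2\pi c^2 .
\]
Perfect conductors of number density $\rho$ multiply the conductivity by $1+\rho\alpha$ to first order.

For a fluid under a pure strain $E$, the corresponding coefficient is the minimum of $\int|\nabla^{\rm sym}v|^2/|E|^2$ over divergence-free disturbances $v$ such that $Ex+v$ is a rigid motion on the particle. The balance of force and torque follows from the minimization. Let the strain have stream function ${\rm Re}(\Gamma z^2)$ with $|\Gamma|=1$, and let $v$ have stream function $-u$. The quantity to be minimized is then $\int|\p^2u|^2=\int|\p\pb u|^2$, and the rigid motions are the real elements of
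\[
 \Rig={\rm span}_\C\{1,\ z,\ \bar z,\ z\bar z\}.
\]
The minimum is quadratic in $\Gamma$, so its mean over directions is half the sum of its values for ${\rm Re}\,z^2$ and ${\rm Im}\,z^2$. Combining these two problems into one, we define the \emph{Einstein coefficient}
\begin{equation}\label{V}
 V(K)=\frac12\inf\Big\{\int_\C|\p\pb u|^2:\ u\in C_c^\infty(\C),\ \ u-z^2\in\Rig\ \text{ near }\hat K\Big\}.
\end{equation}
Isotropically oriented free particles multiply the viscosity by $1+\rho V$ to first order. The same factor applies to the shear modulus of an incompressible elastic sheet. For a disc, $V$ is twice the area.

We define $V_0(K)$ by (\ref{V}) with $\Rig$ replaced by ${\rm span}\{1,z,\bar z\}$. It describes a particle made to turn with the ambient fluid. This is Zimm's prescription \cite{Zimm80}, and in the plane it is also the steady-flow coefficient under strong rotational diffusion. Clearly $V\le V_0$. Both increase with $\hat K$, and both are multiplied by $|\lambda|^2$ under $z\mapsto\lambda z+x$.

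We now describe the ensembles. Fix $d>0$. A \emph{configuration} is a particle $K$ with a finite non-zero measure $\nu$ on it, called its mass. We denote it again by $K$, and use the Borel structure of the Hausdorff and weak topologies. A M\"obius map $f$ with no pole on $\hat K$ acts by
\[
 fK=\big(f(K),\ f_*(|f'|^d\nu)\big).
\]
The square radius of gyration $R^2(K)$ is the variance of $z$ under $\nu/\nu(K)$.

\begin{assump}\label{ass}
$\mu$ is a non-zero measure on configurations with the following properties.
\begin{enumerate}
\item If $U$ is a bounded open disc and $f$ is a M\"obius map with no pole in $\overline U$, then $f$ carries the restriction of $\mu$ to $\{K\subset U\}$ to its restriction to $\{K\subset f(U)\}$.
\item $\mu\{K\subset U,\ \diam K\ge\epsilon\}<\infty$ for every such $U$ and every $\epsilon>0$.
\end{enumerate}
\end{assump}

A \emph{size} is a measurable function $s>0$ with $s(\lambda K+x)=|\lambda|s(K)$. The main example is $s=\nu(K)^{1/d}$. Suppose that the event $\{b_0\in[0,1]^2,\ 1\le s\le2\}$ has finite mass. The \emph{ensemble of unit size} is then the law of $(K-b_0)/s$ under $\mu$ conditioned on this event. We write $\av{\cdot}$ for its mean.

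\begin{theorem}\label{main}
Under Assumptions~\ref{ass}, in any ensemble of unit size,
\begin{equation}\label{sum}
 \av V=\av\alpha=2\pi d\,\av{R^2},
\end{equation}
and these means are finite and positive.
\end{theorem}

\begin{coro}\label{rings}
\begin{enumerate}
\item The standard planar Brownian bridge from $0$ to $0$ of duration $1$ has $\av V=2\pi/3$. The uniform closed walk of even length $n$ on $\mathbb Z^2$ has $\av V\sim\pi n/3$.
\item For $0<\kappa<8$, the SLE$_\kappa$ loop of unit natural length has
\[
 \av V=\frac{\pi(8+\kappa)}4\,\av{R^2}.
\]
\item For the Brownian bridge and for the self-avoiding ring $(\kappa=8/3)$,
\[
 \av V=\frac{10}3\,\av{{\rm Area}\,\hat K}\qquad\text{and}\qquad\av{V_0}>\av V .
\]
\end{enumerate}
\end{coro}

For an individual particle we have the following.

\begin{theorem}\label{shape}
Every particle satisfies $V_0\ge\alpha$, with equality if and only if $b_n=0$ for all $n\ge3$. If $K$ is invariant under a rotation of finite order $m\ge3$, then $V=V_0$. In particular, if $m\ge4$ then $V=V_0>\alpha$ unless $\hat K$ is a disc.
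\end{theorem}

The conjecture of \cite{DG} therefore fails for a square, whichever of the two coefficients is meant. For $V_0$ it holds exactly on the family $\omega=c\zeta+b_0+b_1/\zeta+b_2/\zeta^2$.

\begin{rema}
We take (\ref{V}) as the definition of the coefficient, and do not rederive the dilute limit for non-smooth particles. The exact values concern rigid, freely rotating conformations. For $\av{V_0}$ we obtain a strict lower bound only, and flexible chains are not treated. By the self-avoiding ring we mean the SLE$_{8/3}$ loop.
\end{rema}

\section{Motivations from nearly circular particles}\label{smot}

This section is formal, and no proof depends on it. Its purpose is to show that (\ref{sum}) comes from a cancellation between different shapes.

Take $c=1$ and small $b_n$. Muskhelishvili's method \cite{Musk} gives
\begin{equation}\label{exp}
 \frac V\alpha=1+\sum_{n\ge1}(n-2)|b_n|^2+\cdots,\qquad
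 \frac{V_0}\alpha=1+\sum_{n\ge3}(n-2)|b_n|^2+\cdots.
\end{equation}
An elliptical deformation lowers $V/\alpha$, because a free ellipse relieves part of the stress by turning. A triangular deformation has no effect at this order, and all higher ones raise the ratio.

The coefficient $b_n$ displaces the circle in its Fourier mode $k=n+1$. Up to a factor, the only continuous M\"obius invariant quadratic energy for such displacements has the weights $k(k^2-1)$. In an invariant ensemble of nearly circular loops we therefore expect $\av{|b_n|^2}$ to be proportional to $1/(n(n+1)(n+2))$. The mean correction to $V/\alpha$ is then proportional to
\[
 \sum_{n\ge1}\frac{n-2}{n(n+1)(n+2)}=\frac12-2\cdot\frac14=0 .
\]
The loss from the first mode is exactly compensated by all the others. We now prove that this persists for arbitrarily rough particles.

\section{The general result from M\"obius invariance}\label{sgen}

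\subsection{Centres and their anomalies}

The maps $f_a(z)=z/(1-az)$, $a\in\C$, satisfy $f_a\circ f_b=f_{a+b}$ and
\begin{equation}\label{fa}
 \frac1{f_a(z)}=\frac1z-a,\qquad f_a(\lambda z)=\lambda f_{\lambda a}(z),\qquad
 f_a(y+z)=f_a(y)+\frac{f_{a'}(z)}{(1-ay)^2},
\end{equation}
where $a'=a/(1-ay)$. We call a measurable function $X$ from configurations to $\C$ a \emph{centre} if:
\begin{itemize}
\item[(a)] $X(\lambda K+x)=\lambda X(K)+x$ for all $\lambda\in\C\setminus\{0\}$ and $x\in\C$;
\item[(b)] whenever $0\in K\subset\{|z|\le1\}$, the function $a\mapsto X(f_aK)$ is $C^1$ on $|a|<1/2$, and it and its gradient are bounded independently of $K$.
\end{itemize}
By (\ref{fa}), the same regularity holds on $|a|\le1/(8\varrho)$ for all $K\subset B(0,\varrho)$, with bounds depending only on $\varrho$ and $X$. The \emph{anomaly} of $X$ is
\[
 X^\sharp(K)=\frac{\p}{\p\bar a}X(f_aK)\Big|_{a=0}.
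\]
The coefficients in (\ref{fa}) are holomorphic in $a$, so $X^\sharp(\lambda K+x)=|\lambda|^2X^\sharp(K)$.

The centre of mass $X_{\rm m}$ is a centre, since
\[
 X_{\rm m}(f_aK)=\frac{\int f_a(z)\,|1-az|^{-2d}\,\nu(dz)}{\int|1-az|^{-2d}\,\nu(dz)} .
\]
Differentiating in $\bar a$ gives $d$ times the covariance of $z$ and $\bar z$, that is,
\begin{equation}\label{mass}
 X_{\rm m}^\sharp=d\,R^2 .
\end{equation}

The coefficient $b_0$ is also a centre. Property (a) is clear. For $0\in K$ put
\begin{equation}\label{D}
 D=\{1/z:z\in\Omega\}\cup\{0\}.
\end{equation}
This is a simply connected proper subdomain of $\C$, and by (\ref{fa}) the domain attached to $f_aK$ is $D-a$. Let $r_D$ be the conformal radius. Expanding the Riemann map $1/\omega(1/t)$ at $t=0$ gives $c=1/r_D(0)$ and $b_0=-\p\log r_D(0)$. Hence
\[
 c(f_aK)=1/r_D(a),\qquad b_0(f_aK)=-\p\log r_D(a).
\]
If $K$ lies in the closed unit disc, then $D$ contains the open one, and Koebe's distortion theorem gives (b). Liouville's equation $\p\pb\log r_D=-r_D^{-2}$ gives the first of the identities
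\begin{equation}\label{elec}
 b_0^\sharp=c^2,\qquad \frac{\p}{\p a}\log c(f_aK)=b_0(f_aK).
\end{equation}
Both extend from $0\in K$ to all $K$ by (\ref{fa}).

Next we separate position, scale and shape. Let $A$ be a Borel set of configurations with $b_0=0$ and $c=1$. Restrict $\mu$ to $\{(K-b_0)/c\in A\}$ and take its image under $K\mapsto(b_0,c)$. By Assumptions~\ref{ass}, this image is locally finite and invariant under translations and dilations. It is therefore a multiple $P(A)$ of the Haar measure $d^2b_0\,dc/c^3$. Thus
\begin{equation}\label{haar}
 \mu=d^2b_0\otimes\frac{dc}{c^3}\otimes P
\end{equation}
for a finite non-zero measure $P$. Writing $P[Q]=\int Q\,dP$ and integrating over $c$, we find
\begin{equation}\label{size}
 \av Q=\frac{P[Q]}{P[s^2]}\qquad\text{whenever }Q(\lambda K+x)=|\lambda|^2Q(K).
\end{equation}
The ensemble of unit size exists precisely when $P[s^2]<\infty$.

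The theorem rests on two propositions.

\begin{propo}[Ward identity]\label{ward}
Under Assumptions~\ref{ass}, every centre satisfies $P[X^\sharp]=P[1]$.
\end{propo}

\begin{propo}\label{hydro}
There is a centre $X_{\rm h}$ with $X_{\rm h}^\sharp=V/(2\pi)$.
\end{propo}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{ward} to $X_{\rm h}$ and $X_{\rm m}$. Since $\alpha=2\pi$ on the support of $P$, we get
\[
 P[V]=2\pi d\,P[R^2]=2\pi P[1]=P[\alpha]\in(0,\infty).
\]
Now use (\ref{size}).
\end{proof}

\subsection{The Ward identity}

\begin{proof}[Proof of Proposition~\ref{ward}]
Choose a radial $\phi\in C_c^\infty(\C)$ with $\int\phi=1$, and $\chi\in C_c^\infty(0,\infty)$ with $\int\chi(c)\,dc/c=1$. Put
\[
 F(K)=\phi(b_0)\,\chi(c)\,\big(X(K)-b_0\big).
\]
There are $\varrho,\epsilon>0$ such that, whenever $b_0\in{\rm supp}\,\phi$ and $c\in{\rm supp}\,\chi$, we have $K\subset B(0,\varrho)$ and $\diam K\ge\epsilon$. For $|a|\le1/(16\varrho)$, the disc $U=f_{-a}(B(0,\varrho))$ lies in $B(0,2\varrho)$. Invariance under $f_a$ on $U$ gives
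\[
 \int_{K\subset B(0,2\varrho)}F(f_aK)\,\mu(dK)=\int F\,d\mu .
\]
On $B(0,2\varrho)$ we have $|f_a'|\le2$, so the integrand vanishes unless $\diam K\ge\epsilon/2$. This is a set of finite mass. The integrand and its gradient in $a$ are bounded, by (b) and (\ref{elec}). We may therefore differentiate under the integral:
\begin{equation}\label{zero}
 \int\frac{\p}{\p\bar a}F(f_aK)\Big|_{a=0}\,\mu(dK)=0 .
\end{equation}

Write $K=y+K_0$ with $b_0(K_0)=0$, and let $q=\p_a b_0(f_aK_0)|_{a=0}$. By (\ref{fa}) and (\ref{elec}), at $a=0$,
\[
 \p_a b_0(f_aK)=y^2+q,\qquad \p_{\bar a}b_0(f_aK)=c^2,\qquad \p_{\bar a}\log c(f_aK)=\bar y .
\]
The integrand in (\ref{zero}) is thus
\[
 \phi(y)\chi(c)\big(X^\sharp(K_0)-c^2\big)
 +X(K_0)\Big[\chi(c)\big(c^2\,\p\phi(y)+(\bar y^2+\bar q)\,\pb\phi(y)\big)+c\,\chi'(c)\,\bar y\,\phi(y)\Big].
\]
By (\ref{haar}) we can integrate first over $y$, with $K_0$ fixed. Since $\phi$ is radial, every term in the square bracket is proportional to $e^{\pm i\arg y}$ and integrates to zero. The first term, integrated over $y$ and $c$, gives $P[X^\sharp-1]$.
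\end{proof}

\subsection{The hydrodynamic centre}

Let $D$ be any simply connected proper subdomain of $\C$, and let $\delta(w)$ be the distance from $w$ to its complement. Let $\W(D)$ be the completion of $C_c^\infty(D)$ in the norm
\[
 \|\psi\|=\|\p\pb\psi\|_{L^2}=\|\p^2\psi\|_{L^2}=\|\pb^2\psi\|_{L^2}.
\]
Appendix~\ref{aplate} shows that $\W(D)$ has a real symmetric reproducing kernel $G_D$, the Green function of the clamped plate. It also shows that
\begin{equation}\label{G}
 G_D(z,w)=\frac1\pi|z-w|^2\log|z-w|^2+H_D(z,w),
\end{equation}
where $H_D$ is smooth on $D\times D$ and biharmonic in each variable. The first term is the fundamental solution of $\p^2\pb^2$. Define
\begin{equation}\label{J}
 J_D(w)=(\pb_z-\pb_w)\,\p_z^2H_D(z,w)\big|_{z=w},\qquad B_D(z,w)=-\p_z^2\,\pb_w^2H_D(z,w).
\end{equation}
The appendix gives the universal bounds
\begin{equation}\label{Jbound}
 |J_D|\le C/\delta,\qquad|\nabla J_D|\le C/\delta^2 .
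\end{equation}
The total $\pb$ derivative along the diagonal is $\pb_z+\pb_w$, and $\p_z^2\pb_z^2H_D=0$. Therefore
\begin{equation}\label{dJ}
 \pb J_D(w)=(\pb_z^2-\pb_w^2)\,\p_z^2H_D\big|_{z=w}=B_D(w,w).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{hydro}]
\emph{Step 1: the transformation of $J$.} Let $f$ be a M\"obius map with no pole in $D$. Write $f'=\ell^{-2}$ with $\ell$ affine, and set $T\psi=|\ell|^2\,\psi\circ f$. Direct differentiation gives the classical covariance (see \cite{Loewner})
\begin{equation}\label{bol}
 \p^2(T\psi)=\bar\ell\,\ell^{-3}\,(\p^2\psi)\circ f ,
\end{equation}
together with its conjugate for $\pb^2$. The factor has modulus $|f'|$, so $T$ is an isometry from $\W(f(D))$ onto $\W(D)$. Hence
\[
 G_D(z,w)=|\ell(z)\ell(w)|^2\,G_{f(D)}(f(z),f(w)).
\]
Since $f(z)-f(w)=(z-w)/(\ell(z)\ell(w))$, this means that
\[
 |\ell(z)\ell(w)|^2H_{f(D)}(f(z),f(w))=H_D(z,w)+\frac1\pi|z-w|^2\log|\ell(z)\ell(w)|^2 .
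\]
Apply $(\pb_z-\pb_w)\p_z^2$ and set $z=w$. On the left we use (\ref{bol}), and note that $\pb_z-\pb_w$ annihilates the symmetric factor $\overline{\ell(z)\ell(w)}$ on the diagonal. The result is $f'(w)J_{f(D)}(f(w))$. In the last term on the right only $\log\ell(z)$ contributes, and it gives $4\ell'/(\pi\ell)$. Thus
\begin{equation}\label{Jlaw}
 f'(w)\,J_{f(D)}(f(w))=J_D(w)-\frac2\pi\,\frac{f''(w)}{f'(w)} .
\end{equation}

\emph{Step 2: the centre.} For $p\in K$, let $D_p$ be the domain (\ref{D}) attached to $K-p$, and put
\[
 X_{\rm h}(K)=p+\frac\pi4J_{D_p}(0).
\]
If $p'$ is another point of $K$, then $D_{p'}=f(D_p)$ for $f(\zeta)=\zeta/(1+(p-p')\zeta)$. Here $f'(0)=1$ and $f''(0)=-2(p-p')$, so (\ref{Jlaw}) shows that $X_{\rm h}$ does not depend on $p$. Property (a) follows from (\ref{Jlaw}) with $f(\zeta)=\zeta/\lambda$. By Appendix~\ref{aplate}, $X_{\rm h}$ is continuous, hence measurable. If $0\in K$ and $D=D_0$, then
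\[
 X_{\rm h}(f_aK)=\frac\pi4J_{D-a}(0)=\frac\pi4J_D(a).
\]
So (b) follows from (\ref{Jbound}), and (\ref{dJ}) gives
\begin{equation}\label{XB}
 X_{\rm h}^\sharp(K)=\frac\pi4B_D(0,0).
\end{equation}

\emph{Step 3: $B_D$ is a Bergman kernel.} Let
\[
 \mathcal A=\{g\in L^2(D):\pb^2g=0\}
\]
be the bianalytic Bergman space \cite{Kosh}. Its elements are smooth and point evaluations are continuous, by ellipticity. It is the orthogonal complement of $\p^2\W(D)$ in $L^2(D)$. We express its kernel through the Green function, in the manner of \cite{BS}.

For $\varphi\in C_c^\infty(D)$ let $\psi(z)=\int G_D(z,w)\,\pb^2\varphi(w)\,d^2w$. The reproducing property gives
\[
 \int\p^2\psi\;\overline{\p^2\eta}=\int\pb^2\varphi\;\bar\eta=\int\varphi\;\overline{\p^2\eta}\qquad\text{for all }\eta\in C_c^\infty(D).
\]
So the projection of $\varphi$ on $\mathcal A$ is $\varphi-\p^2\psi$. By (\ref{G}) this equals $\int B_D(\cdot,w)\varphi(w)\,d^2w$. Hence $B_D$ is the reproducing kernel of $\mathcal A$, and
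\begin{equation}\label{Bsup}
 B_D(0,0)=\sup\{|g(0)|^2:\ g\in\mathcal A,\ \|g\|_{L^2}\le1\}.
\end{equation}

\emph{Step 4: identification with $V$.} Assume $0\in K$. For $u$ admissible in (\ref{V}), set $\hat u(\zeta)=|\zeta|^2u(1/\zeta)$ and $h=\pb^2\hat u$. By the conjugate of (\ref{bol}),
\[
 \int|h|^2=\int|\pb^2u|^2=\int|\p\pb u|^2 .
\]
The inversion $u\mapsto\hat u$ preserves $\Rig$ and sends $z^2$ to $\bar\zeta/\zeta$. The functions $\hat u$ are therefore exactly the smooth functions that vanish near $0$ and have the form
\[
 \hat u=\bar\zeta/\zeta+\sigma+\psi,\qquad\sigma\in\Rig,\quad\psi\text{ compactly supported in }D .
\]
As a distribution, $\pb^2(\bar\zeta/\zeta)$ is $\pi$ times the Dirac mass at $0$, while $\pb^2\sigma=0$. Thus $h$ is supported in $D$, and
\begin{equation}\label{pair}
 \int hg=\pi g(0)\qquad\text{for all }g\in\mathcal A .
\end{equation}

The functions $h$ form an affine space with direction
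\[
 S=\{\pb^2\eta:\ \eta\in C_c^\infty(D),\ \eta\in\Rig\text{ near }0\}.
\]
Suppose that $g\in L^2(D)$ annihilates $S$. Then $\pb^2g$ is supported at $0$ and belongs to the Sobolev space $H^{-2}$. In the plane this forces it to be a multiple of the Dirac mass. Taking $\eta=1$ near $0$ shows that the multiple is zero. The annihilator of $S$ is therefore exactly $\mathcal A$. By Hilbert space duality, (\ref{Bsup}) and (\ref{pair}),
\begin{equation}\label{VB}
 2V(K)=\inf\int|h|^2=\pi^2B_D(0,0).
\end{equation}
Together with (\ref{XB}), this gives $X_{\rm h}^\sharp=V/(2\pi)$.
\end{proof}

\begin{rema}
By (\ref{dJ}) and Liouville's equation,
\[
 B_D(w,w)-\frac4{\pi r_D(w)^2}=\pb\Big(J_D+\frac4\pi\,\p\log r_D\Big),
\]
and by (\ref{Jlaw}) the bracket transforms as a $(1,0)$-form. Suppose that a group of M\"obius maps acts freely and discontinuously on $D$, with compact quotient of genus $g$. Stokes' theorem then shows that $B_D(w,w)$ has integral $4(g-1)$ over the quotient. The cancellation of Section~\ref{smot} is thus an index formula for $\pb^2$, of the kind found in \cite{Atiyah}.
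\end{rema}

\section{Ring polymers}\label{sring}

We now check the assumptions for the standard continuum rings, and prove Corollary~\ref{rings}.

\begin{proof}[Proof of part 1]
The Brownian loop measure is obtained by integrating the law of the bridge of duration $t$ rooted at $x$ against $d^2x\,dt/(2\pi t^2)$. Let $K$ be the trace and $\nu$ the occupation measure. The conformal invariance of unrooted loops, with the Brownian time change \cite{LW}, is the first assumption with $d=2$. The second follows from the Gaussian tail of the diameter of a bridge.

For $s=\sqrt t$, the ensemble of unit size is the bridge of duration $1$, up to translation. Each coordinate contributes $\frac16-\frac1{12}$ to $\av{R^2}$. So $\av{R^2}=1/6$, and $\av V=4\pi/6=2\pi/3$.

In diagonal coordinates, a closed walk on $\mathbb Z^2$ is a pair of independent one-dimensional bridges. After linear interpolation and division by $\sqrt{n/2}$, it converges in law to the Brownian bridge. Its rescaled diameter has uniformly Gaussian tails, by the reflection principle. The function $V$ is continuous in the Hausdorff metric by Appendix~\ref{aplate}, and $V\le C(\diam K)^2$ by comparison with a disc. Hence $\av V/(n/2)\to2\pi/3$.
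\end{proof}

\begin{proof}[Proof of part 2]
Let $d=1+\kappa/8$, and let $\mu$ be Zhan's unrooted SLE$_\kappa$ loop measure. We use the following results of \cite[Sections 1.2, 2.3 and 4]{Zhan}.
\begin{itemize}
\item[(Z1)] $\mu$ is M\"obius invariant. Almost every loop $\gamma$ is parametrized by its $d$-dimensional Minkowski content $\nu$, the natural length. This measure is finite and transforms with the factor $|f'|^d$.
\item[(Z2)] $\mu(d\gamma)\,\nu(dz)=\mu^1_z(d\gamma)\,d^2z$, where $\mu^1_z$ is the translate of a measure $\mu_0^1$ that satisfies $\mu_0^1\{\nu(\gamma)>r\}<\infty$ for all $r>0$.
\item[(Z3)] $\mu(d\gamma)\,\nu(dz)\,\nu(dw)=|z-w|^{2d-4}\,\mathbb P_{z,w}(d\gamma)\,d^2z\,d^2w$. Here $\mathbb P_{z,w}$ is the law of two-sided whole-plane SLE$_\kappa$ through $z$ and $w$. It is symmetric in these points and is transported by M\"obius maps.
\end{itemize}
The first assumption is (Z1). The second is deduced from (Z3) in Appendix~\ref{asle}. For $s=\nu(\gamma)^{1/d}$, (Z2) gives
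\[
 \mu\{b_0\in[0,1]^2,\ 1\le s\le2\}\le\mu^1_0\{\nu(\gamma)\ge1\}<\infty .
\]
The ensemble of unit length therefore exists, and (\ref{sum}) applies with $2\pi d=\pi(8+\kappa)/4$.
\end{proof}

\begin{proof}[Proof of part 3]
The filled Brownian bridge has mean area $\pi/5$ \cite{GT}, and $(2\pi/3)/(\pi/5)=10/3$. Up to a constant, the SLE$_{8/3}$ loop measure is Werner's measure \cite{Zhan}, which is the image of the Brownian loop measure under taking the outer boundary \cite{Werner}. Both $V$ and the area depend only on $\hat K$. By (\ref{size}), the ratio of their means does not depend on the choice of size. It is therefore $10/3$ for the self-avoiding ring too.

In both ensembles $\p\Omega$ has positive $4/3$-dimensional Minkowski content, so it is not the image of a circle under a rational map. Theorem~\ref{shape} gives $V_0>\alpha$ almost surely. Hence $\av{V_0}>\av\alpha=\av V$. The mean of $V_0$ is finite by (\ref{size}), since $V_0\le Cc^2$.
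\end{proof}

As a check, eliminating $\av V$ between parts 2 and 3 at $\kappa=8/3$ returns the ratio $4\pi/5$ predicted in \cite{Cardy94}.

\section{Particles of fixed shape}\label{sshape}

\begin{proof}[Proof of Theorem~\ref{shape}]
Let $\Hh$ be the space of complex harmonic functions in $L^2(\Omega)$. Near infinity, each $h\in\Hh$ has an expansion
\[
 h=\sum_{k\ge2}\big(h_kz^{-k}+h_k'\bar z^{-k}\big),
\]
because the other Fourier modes are not square integrable.

Let $u$ be admissible for $V_0$, so that $u=z^2+\sigma$ near $\hat K$ with $\sigma$ affine. Then $\p\pb u$ is compactly supported in $\Omega$. Let $\theta$ be a smooth radial cutoff equal to $1$ on a large disc. The function $u-\theta\cdot(z^2+\sigma)$ lies in $C_c^\infty(\Omega)$, so its Laplacian annihilates $\Hh$. In the remaining integral only the mode $z^{-2}$ of $h$ survives, and
\[
 \int_\Omega h\,\p\pb u=h_2\int\Big(\p\pb\theta+\frac{2\,\pb\theta}z\Big)=-2\pi h_2 .
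\]
The functions $\p\pb u$ form an affine space. By this formula its direction is annihilated by $\Hh$. The direction also contains $\p\pb\,C_c^\infty(\Omega)$, whose annihilator is $\Hh$ by Weyl's lemma. Duality gives
\begin{equation}\label{V0}
 V_0=2\pi^2\sup_{0\ne h\in\Hh}\frac{|h_2|^2}{\|h\|_{L^2}^2}.
\end{equation}

Write $\zeta=\omega^{-1}(z)$, and consider $e(z)=\zeta^{-2}/\omega'(\zeta)$. Then $\|e\|_{L^2}^2=\pi$ and $e_2=c$. Substituting $e$ in (\ref{V0}) gives $V_0\ge2\pi c^2=\alpha$. Equality holds exactly when $e$ is proportional to the vector representing the functional $h\mapsto h_2$, that is, when
\begin{equation}\label{eq}
 \int_\Omega h\,\bar e=\frac\pi c\,h_2\qquad\text{for all }h\in\Hh .
\end{equation}
For $k\ge2$, both $\zeta^{-k}$ and $\bar\zeta^{-k}$ belong to $\Hh$. Changing variables and integrating over circles, we get
\[
 \int_\Omega\zeta^{-k}\bar e=\int_{|\zeta|>1}\zeta^{-k}\bar\zeta^{-2}\omega'=\pi c\,\mathbf 1_{k=2},\qquad
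 \int_\Omega\bar\zeta^{-k}\bar e=\int_{|\zeta|>1}\bar\zeta^{-k-2}\omega'=-\pi b_{k+1}.
\]
For $h=\zeta^{-k}$ we have $h_2=c^2\mathbf 1_{k=2}$, so (\ref{eq}) always holds. For $h=\bar\zeta^{-k}$ we have $h_2=0$, so (\ref{eq}) holds if and only if $b_{k+1}=0$. Equality therefore forces $b_n=0$ for all $n\ge3$.

Conversely, suppose that these coefficients vanish. If $\omega$ extends conformally across the unit circle, then $|\omega'|$ is bounded above and below. The functions $\zeta^{-k}$ and $\bar\zeta^{-k}$ then span a dense subspace of $\Hh$, and (\ref{eq}) follows. In general, apply this to the particle $K_t\supset\hat K$ with exterior map $\omega(t\zeta)$, $t>1$. We obtain $V_0(K)\le V_0(K_t)=2\pi t^2c^2$, and let $t\downarrow1$.

Finally, suppose that $\lambda K=K$ with $\lambda=e^{2\pi i/m}$ and $m\ge3$. If $u$ is admissible for $V$, replace it by
\[
 \frac1m\sum_{j=0}^{m-1}\lambda^{-2j}u(\lambda^jz).
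\]
This does not increase the energy and preserves the term $z^2$. It removes the term $z\bar z$, because $\lambda^2\neq1$. Hence $V=V_0$. The symmetry also gives $b_n=0$ unless $m$ divides $n+1$. For $m\ge4$ this means $b_1=b_2=0$, so equality with $\alpha$ holds only for a disc.
\end{proof}

\section{Conclusions}\label{sconc}

The viscosity coefficient, the polarizability and the square radius of gyration of a planar particle are, up to explicit factors, the anomalies of three different centres. M\"obius invariance forces their means to agree. For rigid, freely rotating rings this determines the two-dimensional Flory--Fox ratio $\av V/\av{R^2}$. It equals $4\pi$ for ideal rings, $8\pi/3$ for self-avoiding rings and $7\pi/2$ for SLE$_6$ loops. In terms of the enclosed area fraction $\varphi$, the first-order law for ideal and self-avoiding rings reads
\[
 \eta/\eta_0\simeq1+\frac{10}3\,\varphi .
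\]

Three questions remain open. The first is the value of $\av{V_0}$. By Theorem~\ref{shape}, $V_0-\alpha$ is non-negative and not identically zero, so no cancellation of the present kind can occur. The second is the case of open chains, whose end points carry conformal weights and add terms to the Ward identity. The third is three dimensions, where the Stokes equations lose their M\"obius covariance.

\appendix

\section{Estimates for the clamped plate}\label{aplate}

Let $D\subsetneq\C$ be simply connected, and let $p\in\C\setminus D$. The complement of $D$ in the sphere is connected and contains $p$ and $\infty$, so it meets every circle centred at $p$. For $\psi\in C_c^\infty(D)$, both $\psi$ and $\nabla\psi$ thus vanish somewhere on each such circle. Poincar\'e's inequality on these circles gives, for every $r>0$,
\begin{equation}\label{poinc}
 \int_{B(p,r)}\big(r^{-4}|\psi|^2+r^{-2}|\nabla\psi|^2\big)\le C\int_{B(p,r)}|\nabla^2\psi|^2 ,
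\end{equation}
with a universal $C$. Also $\int|\nabla^2\psi|^2=16\|\psi\|^2$. Hence $\W(D)$ embeds in $H^2_{\rm loc}(\C)$, and (\ref{poinc}) holds on all of $\W(D)$.

Take for $p$ a point nearest to $w$, and $r=2\delta(w)$. The Sobolev embedding gives $|\psi(w)|\le C\delta(w)\|\psi\|$, as well as local H\"older bounds. So $\W(D)$ has a real, symmetric, jointly continuous reproducing kernel, with
\[
 \|G_D(\cdot,w)\|\le C\delta(w),\qquad|G_D(z,w)|\le C\delta(z)\delta(w).
\]
The reproducing property says that $\p^2\pb^2G_D(\cdot,w)$ is the Dirac mass at $w$. The function $H_D$ in (\ref{G}) is therefore biharmonic in each variable. It solves the elliptic equation $(\Delta_z^2+\Delta_w^2)H_D=0$, so it is smooth.

If $\delta(w_0)=1$, then $|H_D|\le C$ on $B(w_0,1)^2$. Interior estimates then bound all its derivatives on $B(w_0,1/2)^2$ by universal constants. A dilation changes $H_D$ only by a scale factor and a multiple of $|z-w|^2$, which $\p_z^2$ annihilates. This proves (\ref{Jbound}).

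It remains to prove that $X_{\rm h}$ and $V$ are continuous in the Hausdorff metric. This is a fourth-order analogue of \cite{Sverak}. Let $K_n\to K$. After small translations we may assume that all these particles contain $0$. Let $D_n$ and $D$ be the domains (\ref{D}). Every compact subset of $D$ lies in $D_n$ for large $n$, and every point of $\p D$ is a limit of points outside $D_n$.

Fix $w\in D$, and put $g_n=G_{D_n}(\cdot,w)$. The norms $\|g_n\|$ are bounded, so by (\ref{poinc}) the sequence is bounded in $H^2_{\rm loc}(\C)$. Let $g$ be a subsequential limit, weak in $H^2_{\rm loc}$ and locally uniform. For $p\in\p D$, (\ref{poinc}) gives
\[
 \int_{B(p,r)}\big(r^{-4}|g|^2+r^{-2}|\nabla g|^2\big)\le C\liminf_n\int_{B(p,2r)}|\nabla^2g_n|^2 .
\]
We use this once for a large ball, and once summed over a covering of $\{z\in D:\delta(z)<r\}$ by balls of radius $2r$ whose doubles have bounded overlap. In both cases the resulting bound is independent of $r$.

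Now multiply $g$ by smooth cutoffs that remove the $r/4$-neighbourhood of $\C\setminus D$ and the region $|z|>1/r$, with derivatives of the natural size. The two bounds show that these products stay bounded in $\W(D)$ as $r\to0$. They converge pointwise to $g\mathbf 1_D$, which therefore belongs to $\W(D)$. For $\eta\in C_c^\infty(D)$, the inner product of $\eta$ with $g$ is the limit of its inner products with $g_n$, namely $\eta(w)$. So $g=G_D(\cdot,w)$ on $D$.

Thus $G_{D_n}\to G_D$ pointwise. By the interior estimates, $H_{D_n}\to H_D$ with all derivatives near $(0,0)$. The continuity of $X_{\rm h}$ and $V$ follows from (\ref{J}) and (\ref{VB}). Finally, $V_0$ is upper semicontinuous, hence measurable, because a function admissible for $K$ is admissible for all nearby particles.

\section{Local finiteness of SLE loop measures}\label{asle}

We verify the second of Assumptions~\ref{ass} for $0<\kappa<8$. Besides (Z1) and (Z3), we use the following result \cite[Sections 1.2 and 1.3]{ZhanH}. Under $\mathbb P_{0,\infty}$, parametrize the curve by natural length with $\gamma(0)=0$. Then it is self-similar of index $1/d$, and $\sup_{|t|\le1}|\gamma(t)|$ has finite moments of all orders. By scaling, the least $|t|$ at which $|\gamma(t)|$ reaches a given positive value has finite negative moments of all orders.

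Put $r=\epsilon/8$. For $z\in\gamma$, let $\tau(z)$ be the least natural length that one must travel along $\gamma$ from $z$, in either direction, to reach distance $r$ from $z$. This is well defined for $\nu$-almost every $z$, since such points are visited only once.

Suppose that $\diam\gamma\ge\epsilon$. Choose two points of $\gamma$ at distance at least $\epsilon$. Let $I$ and $I'$ be arcs that start from them and stop on first reaching distance $2r$. Each $z\in I$ is at distance at least $r$ from one end of $I$, so $\tau(z)\le\nu(I)$. Hence $\int_I\nu(dz)/\tau(z)\ge1$, and likewise for $I'$. The two arcs are at distance at least $4r$. By (Z3), the Cauchy--Schwarz inequality and symmetry,
\[
 \mu\{\gamma\subset U,\ \diam\gamma\ge\epsilon\}\le(4r)^{2d-4}\,({\rm Area}\,U)^2\sup_{|z-w|\ge4r}\mathbb E_{z,w}\big[\tau(z)^{-2}\big].
\]

The map $f(x)=(w-z)(x-z)/(w-x)$ sends $\mathbb P_{z,w}$ to $\mathbb P_{0,\infty}$. For $|x-z|\le r$ it satisfies $|f'(x)|\le2$ and $|f(x)|\ge\frac45|x-z|$. Therefore $4\tau(z)$ is at least the time that the image curve needs to reach distance $4r/5$ from $0$. The law of this time does not depend on $z$ and $w$, and its second negative moment is finite. The supremum is thus finite, as required.

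\end{document}
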